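\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Nonpolytopal centrally symmetric spheres and Sparla's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among centrally symmetric spheres, the cs-neighborly ones maximize all face numbers. Centrally symmetric polytopes with many vertices cannot reach this bound, but a polytope may carry a combinatorial central symmetry that none of its realizations displays. We show that in even dimension this freedom does not help: for every even $d\ge4$, no cs-neighborly $(d-1)$-sphere with sufficiently many vertices is polytopal, and polytopes miss the bound by a constant factor. The proof combines Smith theory with one-dimensional Gale diagrams. Using centrally symmetric Gale diagrams, we also prove Sparla's inequality for the Euler characteristic of a centrally symmetric manifold, in a stronger form that bounds the total Betti number.
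\end{abstract}

\maketitle

\section{Introduction}

In 1967, Gr\"unbaum~\cite[Section 6.4]{Gru} showed that a \emph{centrally symmetric} (cs) $4$-polytope with $12$ vertices must miss an edge between two vertices that are not antipodal. A year later, McMullen and Shephard~\cite{MS} introduced a cs version of Gale diagrams and proved that, for $d\ge4$, no cs $d$-polytope with $2d+4$ vertices is \emph{cs-neighborly}. Later, Barvinok and Novik~\cite{BN} showed that a cs polytope with many vertices misses a fixed proportion of all possible edges. Spheres behave differently. Adin~\cite{Adin} and Stanley proved that cs-neighborly spheres maximize all face numbers among cs spheres of a given dimension and number of vertices. Such spheres were constructed with arbitrarily many vertices by Jockusch~\cite{Joc} in dimension $3$, and by Novik and Zheng~\cite{NZ1} in every dimension.

Between these two classes lie the polytopes whose boundary complex is a cs sphere. The restrictions above do not apply to them, because their proofs use an actual point reflection. Bokowski, Ewald and Kleinschmidt~\cite{BEK} found such a polytope with no cs realization. Recently, Holleben and Yang~\cite{HY} found cs-neighborly ones in every dimension $d\ge5$, with $2d+2$ vertices. They rule out a symmetric realization by reading contradictory inequalities off a one-dimensional cs diagram, and they use Smith theory to turn the symmetry into a topological statement.

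It is therefore natural to ask whether polytopes can attain the Adin--Stanley bound once their symmetry is allowed to be combinatorial. Pfeifle~\cite{Pfe} proved that the spheres of~\cite{NZ1} are not polytopal, by means of certificates built from their facets. There are many other cs-neighborly spheres~\cite{NZ2}, however, and we know of no result that applies to all of them. Our first theorem, proved in Section~\ref{s:poly}, settles the question in even dimension.

\begin{theorem}\label{t:poly}
For every even $d\ge4$ there is a number $N(d)$ such that no cs-neighborly $(d-1)$-sphere with at least $2N(d)$ vertices is polytopal.
\end{theorem}

As in~\cite{HY}, Smith theory and Gale diagrams both appear, though in different forms. Here Smith theory is applied to the boundary of the polytope, where it forces invariant spheres to be linked. The linking then produces contradictory signs in one-dimensional Gale diagrams, and this excludes all realizations, symmetric or not. The argument is local, so it also gives an analog of the Barvinok--Novik theorem. A \emph{combinatorial central symmetry} of a polytope is an involutive automorphism of its face lattice that fixes no nonempty proper face.

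\begin{theorem}\label{t:density}
For every even $d\ge4$ there is an $\varepsilon>0$ such that the following holds for all large $n$. Let $P$ be a $d$-polytope with $2n$ vertices and a combinatorial central symmetry, and let $\Delta$ be a cs-neighborly $(d-1)$-sphere with $2n$ vertices. Then $f_j(P)\le(1-\varepsilon)f_j(\Delta)$ for $d/2-1\le j\le d-1$.
\end{theorem}

\begin{remark}
Our $N(d)$ is a Ramsey number, so for his particular spheres Pfeifle's result is much sharper. Our method says nothing about odd $d$, which remains open.
\end{remark}

For cs manifolds, the upper bound problem takes the form of a conjecture of Sparla~\cite{Spa}. It states that a connected cs triangulated $2r$-manifold $M$ with $2n$ vertices satisfies
\begin{equation}\label{e:sparla}
(-1)^r\binom{2r+1}{r}\bigl(\chi(M)-2\bigr)\le 4^{r+1}\binom{(n-1)/2}{r+1},
\end{equation}
with equality exactly when $M$ contains the $r$-skeleton of the $n$-dimensional cross-polytope. The cases $r=1$ and $r=2$ are due to K\"uhnel~\cite{Kuh} and Sparla. Novik~\cite{Nov} proved the conjecture for $n\ge3r+2$. Klee and Novik~\cite{KN} showed that the statement about equality fails for $n=2r+2$, and left the inequality open for $n<3r+2$. This is the range of few vertices, for which cs diagrams were designed. In Section~\ref{s:sparla} we use them to finish the problem. Write $b(M)$ for the sum of the mod $2$ Betti numbers of $M$.

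\begin{theorem}\label{t:sparla}
Let $M$ be a connected cs $\F_2$-homology manifold of dimension $2r\ge2$ with $2n$ vertices. Then
\[
\binom{2r+1}{r}\bigl(b(M)-2\bigr)\le 4^{r+1}\binom{(n-1)/2}{r+1}.
\]
In particular, \eqref{e:sparla} holds. If $n\ne2r+2$, then equality holds in \eqref{e:sparla} if and only if $M$ contains the $r$-skeleton of the $n$-dimensional cross-polytope.
\end{theorem}

Here too we compare realizations that respect the symmetry with realizations that ignore it. The Lefschetz theorem for spheres is applied in generic coordinates, and the growth of ideals is estimated in centrally symmetric ones. We close with some open questions in Section~\ref{s:future}.

\section{Preliminaries}

\subsection{Centrally symmetric complexes}
Homology is taken with coefficients in $\F_2$, and $\beta_j$ denotes a reduced Betti number. A pure complex is a \emph{homology manifold} if the link of each nonempty face has the homology of a sphere of its own dimension. It is a \emph{homology sphere} if this also holds for the empty face. A sphere is \emph{polytopal} if it is the boundary complex of a simplicial polytope.

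A simplicial complex is \emph{cs} if it has a simplicial involution $\iota$ that fixes no nonempty face. We label its vertices $x_1,\dots,x_n,y_1,\dots,y_n$, with $\iota(x_i)=y_i$. A set of vertices is \emph{antipode-free} if it contains no pair $\{x_i,y_i\}$. Every face is antipode-free, so the complex lies in the boundary $\partial C_n$ of the $n$-dimensional cross-polytope. A cs $(d-1)$-sphere is \emph{cs-neighborly} if every antipode-free set of $\lfloor d/2\rfloor$ vertices is a face. For $S\subseteq[n]$, let $O_S$ be the subcomplex of $\partial C_n$ induced on $\{x_i,y_i:i\in S\}$. It is an $\iota$-invariant sphere of dimension $|S|-1$.

\subsection{Gale diagrams}\label{ss:gale}
Let $p_1,\dots,p_{d+2}\in\R^d$ be in general position, and put $\hat p=(p,1)$. The Gale diagram of these points is one-dimensional and records their unique affine dependence. By Cramer's rule, the coefficient of $p_j$ is
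\begin{equation}\label{e:cramer}
(-1)^j\det(\hat p_1,\dots,\hat p_{j-1},\hat p_{j+1},\dots,\hat p_{d+2}).
\end{equation}
Two disjoint subsets of the points have intersecting convex hulls if and only if they are the two sign classes of this dependence. If the points are vertices of a simplicial polytope, then neither sign class is a face.

Now let $\pm p_1,\dots,\pm p_n$ span $\F^e$, where $\F$ is a field. The linear dependences among $p_1,\dots,p_n$ form a space of dimension $n-e$. Write a basis of it as the rows of a matrix, with columns $\bar p_1,\dots,\bar p_n$. The points $\pm\bar p_i$ form the \emph{cs diagram} of the configuration~\cite{MS}. If $L_1,\dots,L_e$ are the coordinates of $\sum_ip_iz_i$, then
\begin{equation}\label{e:csring}
\F[z_1,\dots,z_n]/(L_1,\dots,L_e)\cong\F[w_1,\dots,w_{n-e}],\qquad z_i\mapsto\langle\bar p_i,w\rangle.
\end{equation}

\subsection{Face rings}
From now on $\F$ is an algebraically closed field of characteristic $2$ and infinite transcendence degree. We write $\F[\Gamma]$ for the Stanley--Reisner ring of $\Gamma$, and $\m$ for its maximal homogeneous ideal. Section~\ref{s:sparla} relies on three known results.

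\begin{theorem}[Hochster, Gr\"abe; see \cite{Sta,Gra}]\label{t:local}
Let $M$ be a connected homology manifold of dimension $d-1\ge2$. For $i<d$, the local cohomology $H^i_\m(\F[M])$ is concentrated in degree $0$ and has dimension $\beta_{i-1}(M)$. The module $H^d_\m(\F[M])$ is the graded dual of $\F[M]$.
\end{theorem}

\begin{theorem}[\cite{PP,APP,KX}]\label{t:lef}
If $\Gamma$ is a homology sphere of dimension $e-1$, then the quotient of $\F[\Gamma]$ by $e+1$ general linear forms vanishes in all degrees greater than $e/2$.
\end{theorem}

\begin{theorem}[\cite{And}; see also \cite{Eng}]\label{t:nm}
Consider a finite product of finite chains, with $W_j$ elements of rank $j$. If $W_{j+1}>0$ and $\mathcal A$ is a set of elements of rank $j$, then at least $|\mathcal A|\,W_{j+1}/W_j$ elements cover a member of $\mathcal A$.
\end{theorem}

\section{Nonpolytopal cs-neighborly spheres}\label{s:poly}

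Fix $d=2k$ with $k\ge2$. By Ramsey's theorem there is an $N=N(d)$ such that every coloring of the $(2k+1)$-subsets of $[N]$ with $2^{2^{2k+1}}$ colors has a monochromatic set of size $3k+1$. Theorem~\ref{t:poly} is a special case of the following statement.

\begin{proposition}\label{p:local}
Let $P$ be a simplicial $2k$-polytope whose boundary complex is cs. Among the vertices of any $N$ antipodal pairs there is an antipode-free set of size $k$ that is not a face.
\end{proposition}

\subsection{Invariant spheres are linked}
We first record what Smith theory says about the spheres $O_S$. The chain argument is classical (compare~\cite[Chapter III]{Bre}), and we include it for completeness.

\begin{lemma}\label{l:link}
Let $\Delta$ be a cs $(2k-1)$-sphere, and let $S,T$ be disjoint sets of size $k$ with $O_S,O_T\subseteq\Delta$. Then the mod $2$ linking number of $O_S$ and $O_T$ is $1$.
\end{lemma}

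\begin{proof}
The subcomplex $O_T$ is induced in $\Delta$. Its complement therefore deformation retracts to the subcomplex $X$ induced on the remaining vertices. By Alexander duality, $X$ has the homology of a $(k-1)$-sphere, and we must show that $[O_S]\neq0$ in $H_{k-1}(X)$.

Say $S=[k]$. For $0\le j\le k-1$, consider the hemisphere
\[
c_j=(x_1+y_1)*\dots*(x_j+y_j)*x_{j+1}.
\]
Then $\partial c_j=(1+\iota)c_{j-1}$ for $j\ge1$, and $(1+\iota)c_{k-1}$ is the fundamental cycle of $O_S$. Suppose that this cycle is $\partial c_k$ for a chain $c_k$ in $X$. Since $(1+\iota)^2=0$ and $H_j(X)=0$ for $j\ge k$, we can continue, and choose chains $c_j$ in $X$ with $\partial c_j=(1+\iota)c_{j-1}$ for all $j\geq1$.

We now find chains $e_j$ with
\[
c_j+\partial e_{j+1}=(1+\iota)e_j,
\]
by descending induction. For $j>\dim X$ take $e_j=0$. If the equation holds for some $j\ge1$, then applying $\partial$ shows that $c_{j-1}+\partial e_j$ is invariant. The action on faces is free, so this chain has the form $(1+\iota)e_{j-1}$. For $j=0$, the left side of the equation has an odd number of vertices and the right side has an even number, a contradiction.
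\end{proof}

\subsection{Homogeneous configurations}
Suppose that $P$ is a counterexample to Proposition~\ref{p:local}, and fix $N$ pairs that witness this. As $P$ is simplicial, we may move its vertices into general position. We pass to an order-homogeneous subconfiguration, a familiar step in the study of linear embeddings (see for example~\cite{Neg}).

A \emph{word} is a sequence of letters $x$ and $y$. A word $w$ of length $\ell$ and indices $i_1<\dots<i_\ell$ determine a sequence of vertices, whose $j$th term is $x_{i_j}$ or $y_{i_j}$ according to the $j$th letter of $w$. Color each $(2k+1)$-set of indices by the function that sends a word of length $2k+1$ to the sign of $\det(\hat p_1,\dots,\hat p_{2k+1})$, where $p_1,\dots,p_{2k+1}$ is the corresponding sequence. Keep a monochromatic set of indices and rename it $[3k+1]$. The sign now depends only on the word $w$, and we call it $u(w)\in\{\pm1\}$.

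Let $w$ have length $2k+2$, and let $w\setminus j$ be $w$ without its $j$th letter. By \eqref{e:cramer}, for every choice of indices the signs in the Gale diagram are
\[
C_j(w)=(-1)^ju(w\setminus j).
\]
Neither sign class is a face, so each has at least $k+1$ elements. Hence
\begin{equation}\label{e:balanced}
\sum_{j=1}^{2k+2}C_j(w)=0.
\end{equation}
If the letters in positions $j$ and $j+1$ agree, then $w\setminus j=w\setminus(j+1)$, and so
\begin{equation}\label{e:double}
C_j(w)=-C_{j+1}(w).
\end{equation}

A \emph{change} in a word is a pair of consecutive letters that differ. A word is \emph{alternating} if all its pairs of consecutive letters are changes.

\begin{lemma}\label{l:cross}
Let $F$ and $G$ be sequences of vertices given by alternating words of length $k+1$. If all indices of $F$ are smaller than all indices of $G$, then $\conv F\cap\conv G\ne\emptyset$.
\end{lemma}

\begin{proof}
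The Gale diagram depends only on the concatenated word, so we may take the indices to be $1,\dots,2k+2$. Let $a$ be the first vertex of $F$ and $b$ the last vertex of $G$. Put $S=\{2,\dots,k+1\}$ and $T=\{k+2,\dots,2k+1\}$. The spheres $O_S$ and $O_T$ lie in $\partial P$, and they bound the straight cones $a*O_S$ and $b*O_T$ in $P$.

By general position, each cone avoids the base of the other, and a $k$-simplex of one meets a $k$-simplex of the other in at most one point, transversally. Such a point is interior to $P$, since a proper face has at most $2k$ vertices. The linking number of two cycles in the boundary of a ball equals the intersection number of chains that they bound in the ball. (The cones may touch $\partial P$ away from their bases. To remove this contact, enlarge $P$ homothetically and extend both cones by radial collars over their bases.) By Lemma~\ref{l:link}, some $k$-simplex $F'$ of $a*O_S$ meets some $k$-simplex $G'$ of $b*O_T$.

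Then $F'$ and $G'$ are the two sign classes of their union. By \eqref{e:double}, both have alternating words. An alternating word is determined by its length and either of its end letters, so $F'=F$ and $G'=G$.
\end{proof}

\begin{lemma}\label{l:flip}
Let $w$ be a word of length $2k+1$, and let $w'$ be obtained by switching its $j$th letter. Suppose that the part of $w$ before position $j$, or the part after position $j$, has at least $k$ changes. Then $u(w')=-u(w)$.
\end{lemma}

\begin{proof}
Give the letters before position $j$ the indices $1,\dots,j-1$, and those after it the indices $j+k+1,\dots,3k+1$. These $2k$ vertices span a hyperplane $H$. By hypothesis they include an alternating sequence $F$ of length $k+1$ whose indices all lie on one side of the gap $\{j,\dots,j+k\}$.

For $i$ in the gap, the sides of $H$ containing $x_i$ and $y_i$ are given by the two signs $u(w)$ and $u(w')$. If these agree, then an alternating sequence $G$ on the $k+1$ indices of the gap lies strictly on one side of $H$. Since $F\subset H$, this contradicts Lemma~\ref{l:cross}.
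\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Take the alternating word of length $k-1$ that ends in $x$, and double each of its letters. The resulting word $\pi$ has length $2k-2\geq 2$ and has $k-2$ changes. Switching its first letter gives a word $\pi'$ with $k-1$ changes. Put $s=u(\pi yxx)$. We compute $u(\pi yyx)$ in two ways.

The word $\pi yx$ has $k$ changes, so $u(\pi yxy)=-s$ by Lemma~\ref{l:flip}. Apply \eqref{e:balanced} to $\pi yxyx$. The terms from the positions of $\pi$ cancel in pairs by \eqref{e:double}, which leaves
\[
-u(\pi xyx)+u(\pi yyx)-u(\pi yxx)+u(\pi yxy)=0.
\]
Thus $u(\pi yyx)-u(\pi xyx)=2s$, and therefore $u(\pi yyx)=s$.

On the other hand, consider the three switches
\[
\pi yxx\ \longrightarrow\ \pi'yxx\ \longrightarrow\ \pi'yyx\ \longrightarrow\ \pi yyx.
\]
The first and third occur in position $1$. In both cases the part after that position has $(k-2)+2=k$ changes. The second occurs in position $2k$, and the part before it is $\pi'y$, which has $k$ changes. By Lemma~\ref{l:flip} each switch reverses the sign. Hence $u(\pi yyx)=-s$, a contradiction.
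\end{proof}

\begin{example}
For $d=4$ we have $\pi=xx$. The Gale diagram of $xxyxyx$ forces $u(xxyxx)=u(xxyyx)$, while the sign alternates along $xxyxx$, $yxyxx$, $yxyyx$, $xxyyx$.
\end{example}

\begin{remark}
The involution must be free on faces, and not only on vertices. Take $2n$ equally spaced points on the trigonometric moment curve in $\R^{2k}$. Their convex hull is neighborly and is invariant under shifting the parameter by half a period. This involution fixes the edges $\{x_i,y_i\}$, so Lemma~\ref{l:link} does not apply.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:density}]
No proper face of $P$ contains both $x_i$ and $y_i$, since the smallest such face would be invariant. Pull the vertices in the order $x_1,y_1,x_2,y_2,\dots$; see~\cite[Section 5.2]{Gru}. The symmetry preserves the order induced on each proper face. The result is thus a simplicial polytope with cs boundary, and no face number has decreased. So we may assume that $P$ is simplicial.

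By Proposition~\ref{p:local}, every $N$-subset of $[n]$ contains a $k$-set $S$ with $O_S\not\subseteq\partial P$. Double counting gives at least $\binom nk/\binom Nk$ such sets $S$. Therefore
\[
f_{k-1}(P)\le(1-\delta)\,2^k\binom nk=(1-\delta)f_{k-1}(\Delta),\qquad\text{where }\delta=2^{-k}\binom Nk^{-1}.
\]
For a $(2k-1)$-sphere on $2n$ vertices, the Dehn--Sommerville relations give $h_i=O(n^{k-1})$ for $i\ne k$. Hence $f_j=\binom{k}{j+1-k}f_{k-1}+O(n^{k-1})$ for $k-1\le j\le2k-1$, and we can take $\varepsilon=\delta/2$.
\end{proof}

\section{Sparla's conjecture holds}\label{s:sparla}

Let $M$ be as in Theorem~\ref{t:sparla}, and put $d=2r+1$. Clearly $n\ge d$. If $n=d$, then $M=\partial C_d$ and both sides of both inequalities vanish. We assume from now on that $c:=n-d-1\ge0$.

Choose general linear forms $\theta=(\theta_0,\dots,\theta_d)$ in the variables $x_i,y_i$, and set
\[
E=\F[\partial C_n]/(\theta),\qquad B=\F[M]/(\theta).
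\]
Then $B$ is a quotient of $E$. Since $\F[\partial C_n]$ is Cohen--Macaulay of dimension $n$, the numbers $U_j=\dim E_j$ satisfy
\begin{equation}\label{e:U}
\sum_jU_jt^j=\frac{(1+t)^n}{(1-t)^c}=(1+t)^{d+1}\Bigl(\frac{1+t}{1-t}\Bigr)^c.
\end{equation}
As in~\cite{Nov,NS}, the plan is to find socle elements in $B$ and to bound how many of them a quotient of $E$ can have.

\subsection{cs diagrams and the growth of ideals}

\begin{lemma}\label{l:growth}
Let $j\le r$. Every subspace $V\subseteq E_j$ satisfies $\dim(E_1V)/U_{j+1}\ge\dim V/U_j$.
\end{lemma}

\begin{proof}
Let $\theta$ range over the regular sequences of $d+1$ linear forms on $\F[\partial C_n]$. These form an irreducible variety, over which $E_j$ and $E_{j+1}$ are vector bundles. Fix integers $a$ and $a'$. The set of $\theta$ for which some $V$ has $\dim V=a$ and $\dim E_1V\le a'$ is closed, being the image of a closed subset of a Grassmann bundle. It is therefore enough to prove the lemma for one choice of $\theta$, and we make a centrally symmetric choice.

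Place $x_i$ at $p_i$ and $y_i$ at $-p_i$, where $p_1,\dots,p_n$ span $\F^{d+1}$, and let $\theta$ consist of the coordinates of $\sum_ip_i(x_i-y_i)$. With $z_i=x_i-y_i$, the ring
\[
\F[\partial C_n]=\F[z][x]/(x_i^2-z_ix_i:i\in[n])
\]
is free over $\F[z]$, so $\theta$ is a regular sequence. By \eqref{e:csring}, the quotient is determined by the cs diagram:
\[
E\cong\F[x_1,\dots,x_n,w_1,\dots,w_c]\big/\bigl(x_i^2-\langle\bar p_i,w\rangle x_i:i\in[n]\bigr).
\]
In a lexicographic order with the $x_i$ first, these relations have the pairwise coprime leading terms $x_i^2$, and so form a Gr\"obner basis. The standard monomials, ordered by divisibility, are a product of $n$ chains with two elements and $c$ infinite chains. We may truncate the infinite chains at height $j+1$.

The space $V$ has $\dim V$ distinct leading monomials. Every standard monomial that covers one of them is a leading monomial of $E_1V$. The claim follows from Theorem~\ref{t:nm}.
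\end{proof}

\subsection{Socles}
Socle elements coming from homology were constructed by Novik and Swartz~\cite{NS} for $d$ linear forms, and the count for $d+1$ forms goes back to Murai and Nevo~\cite{MN}. We give a direct proof of the version that we need.

\begin{lemma}\label{l:socle}
For $1\le j\le r$ there is a subspace $Z_j\subseteq B_j$ with $B_1Z_j=0$ and $\dim Z_j=\binom{d+1}{j}\beta_{j-1}(M)$. Moreover, $2\dim B_{r+1}\ge\binom{d+1}{r+1}\beta_r(M)$.
\end{lemma}

\begin{proof}
We first show that $B_j=0$ for $j\ge r+2$. Let $v$ be a vertex. The multiples of its variable in $B_j$ form a quotient of the part of degree $j-1$ of the face ring of the star of $v$, taken modulo $\theta$. After that variable is eliminated, this ring is the face ring of the link of $v$ modulo $2r+1$ general forms. It vanishes in degrees at least $r+1$ by Theorem~\ref{t:lef}. These multiples span $B_j$ as $v$ varies, which proves the assertion.

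Let $R=\F[M]$, let $C$ be the \v Cech complex computing $H^*_\m(R)$, and let $K$ be the Koszul complex of $\theta$ over $R$. The homology of $K$ has finite length, so $K\otimes C$ is quasi-isomorphic to $K$. Let $D=\tau_{<d}C$, and tensor the exact triangle $D\to C\to H^d_\m(R)[-d]$ with $K$. We obtain an exact sequence of graded $R$-modules
\begin{equation}\label{e:exact}
H_{d+1}\bigl(K\otimes H^d_\m(R)\bigr)\longrightarrow H_0(K\otimes D)\longrightarrow B.
\end{equation}

By Theorem~\ref{t:local}, the cohomology of $D$ lies in internal degree $0$. The maps $D\leftarrow D_{\ge0}\to D_{\ge0}/D_{>0}$, with subscripts referring to the internal degree, are therefore quasi-isomorphisms. The last complex is annihilated by $\m$. Hence so is the middle term of \eqref{e:exact}, and for $j<d$ its part of degree $j$ is $\bigwedge^j\F^{d+1}\otimes H^j_\m(R)$.

The first term of \eqref{e:exact} is the annihilator of $\theta$ in $H^d_\m(R)$, shifted by $d+1$. By Theorem~\ref{t:local}, its part of degree $j$ is dual to $B_{d+1-j}$. For $1\le j\le r+1$ we thus have an exact sequence
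\[
(B_{d+1-j})^*\longrightarrow\F^{\binom{d+1}{j}\beta_{j-1}(M)}\longrightarrow B_j,
\]
in which the image of the second map is annihilated by $B_1$. If $j\le r$, then $d+1-j\ge r+2$. The first term vanishes, and we let $Z_j$ be the image. If $j=r+1$, then both outer terms have dimension $\dim B_{r+1}$.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{t:sparla}]
Put $q_j=\dim B_j/U_j$, so that $q_1\le1$. For $1\le j\le r$, let $V\subseteq E_j$ be the preimage of $Z_j$. Then $E_1V$ maps to zero in $B$, and Lemma~\ref{l:growth} gives
\[
q_{j+1}\le q_j-\dim Z_j/U_j.
\]
Write $\rho_j=U_j/\binom{d+1}{j}$. Summing these inequalities and using Lemma~\ref{l:socle}, we get
\begin{equation}\label{e:lym}
\sum_{j=1}^{r}\frac{\beta_{j-1}}{\rho_j}+\frac{\beta_r}{2\rho_{r+1}}
\ \le\ \sum_{j=1}^{r}\frac{\beta_{j-1}}{\rho_j}+q_{r+1}\ \le\ 1.
\end{equation}
By \eqref{e:U}, $\rho_j=\sum_ia_i\binom{d+1}{j-i}/\binom{d+1}{j}$, where the $a_i\ge0$ are the coefficients of $\bigl(\frac{1+t}{1-t}\bigr)^c$. Each of these quotients is nondecreasing in $j$, by the log-concavity of binomial coefficients. The quotient for $i=1$ is strictly increasing, and $a_1=2c$. So $\rho_1\le\dots\le\rho_{r+1}$, with strict inequalities when $c\ge1$.

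By Poincar\'e duality, $b(M)-2=2(\beta_1+\dots+\beta_{r-1})+\beta_r$. Hence \eqref{e:lym} gives $b(M)-2\le2\rho_{r+1}$, that is,
\[
\binom{2r+1}{r}\bigl(b(M)-2\bigr)\le U_{r+1}.
\]
To evaluate the right side, substitute $s=t/(1-t)^2$. Then $1+4s=\bigl(\frac{1+t}{1-t}\bigr)^2$ and $ds=\frac{1+t}{(1-t)^3}\,dt$, so
\[
4^{r+1}\binom{(n-1)/2}{r+1}
=\operatorname*{Res}_{s=0}\frac{(1+4s)^{(n-1)/2}}{s^{r+2}}\,ds
=\operatorname*{Res}_{t=0}\frac{(1+t)^n}{(1-t)^c\,t^{r+2}}\,dt=U_{r+1}.
\]
This proves the first assertion. Inequality \eqref{e:sparla} follows, because $|\chi(M)-2|\le b(M)-2$.

Suppose that $c\ge1$ and that equality holds in \eqref{e:sparla}. As the $\rho_j$ increase strictly, \eqref{e:lym} forces $\beta_j=0$ for $j<r$, and $q_{r+1}=1$. So $E_{r+1}\to B_{r+1}$ is an isomorphism. Let $F$ be an antipode-free set of size $r+1$. Its squarefree monomial is nonzero in $E$: it divides the monomial of a facet of $\partial C_n$, which remains nonzero modulo a full linear system of parameters extending $\theta$. The monomial is then nonzero in $B$, and so $F\in M$.

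Conversely, suppose that $M$ contains the $r$-skeleton of $\partial C_n$. Then the Hilbert functions of $\F[M]$ and $\F[\partial C_n]$ agree up to degree $r+1$, so $h_{r+1}(M)-h_r(M)=U_{r+1}$. By Klee's Dehn--Sommerville relations~\cite{Klee}, $h_{r+1}(M)-h_r(M)$ is the left side of \eqref{e:sparla}.
\end{proof}

\begin{remark}
For $n=2r+2$ all the $\rho_j$ equal $1$, and the theorem says that $b(M)\le4$. The homology may then sit in any pair of complementary degrees, as it does for the products of two spheres triangulated in~\cite{KN}. This explains why the statement about equality fails for this one value of $n$.
\end{remark}

\section{Future directions}\label{s:future}

In a cs-neighborly sphere of dimension $2k$, the spheres $O_S$ with $|S|=k$ are too small to link each other. The obstruction of Section~\ref{s:poly} therefore disappears.

\begin{question}
For odd $d\ge5$, are there polytopal cs-neighborly $(d-1)$-spheres with arbitrarily many vertices?
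\end{question}

The examples of~\cite{HY} show that the threshold in Theorem~\ref{t:poly} is at least $d+2$. By~\cite{MS}, this is the correct value if the symmetry must be realized.

\begin{question}
For even $d\geq4$, is there a polytopal cs-neighborly $(d-1)$-sphere with $2d+4$ vertices?
\end{question}

Finally, the constant obtained in Theorem~\ref{t:density} is very small.

\begin{problem}
Determine the largest asymptotic edge density of a $4$-polytope with a combinatorial central symmetry. Does it exceed that of cs $4$-polytopes?
\end{problem}

\end{document}
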